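\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\slr}{\mathrm{sl}(2,\R)}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title[Almost reducibility by shifting the weight]{Strong almost reducibility of Gevrey quasi-periodic cocycles by shifting the weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

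\begin{document}

\begin{abstract}
We give a short proof of X.~Li's theorem that a Gevrey $\SL$ cocycle over a Diophantine translation, close to a constant, is almost reducible with an arbitrarily small loss of width. The iteration stays in one Banach algebra, and uses a family of equivalent norms in which the rotations that cancel resonances are bounded. It needs neither a resonant normal form nor a sequence of widths, and its smallness condition does not depend on the loss. The same iteration gives the reducibility estimates used in spectral applications.
\end{abstract}
\maketitle

\section{Introduction}
The cocycles in this paper are modelled on the quasi-periodic Schr\"odinger operator
\[
(H_{v,\alpha,\theta}\,y)_n=y_{n+1}+y_{n-1}+v(\theta+n\alpha)y_n,\qquad y\in\ell^2(\Z),
\]
with \emph{potential} $v:\T^d\to\R$, \emph{frequency} $\alpha\in\R^d$ and \emph{phase} $\theta\in\T^d=\R^d/\Z^d$. For small $v$ its transfer matrices have the form $A_0e^{f_0(\theta)}$, where $A_0\in\SL$ is constant and $f_0$ is small. Many spectral properties are determined by how close to a constant such a cocycle can be brought by conjugation; see the survey \cite{You}.

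\subsection{Quantitative almost reducibility}
KAM methods entered the subject with Dinaburg--Sinai \cite{DS}. Moser--P\"oschel \cite{MP} showed how to cancel a resonance by a rotation. With this device Eliasson \cite{El} obtained almost reducibility at all energies, for small analytic potentials and Diophantine frequencies, in strips whose widths may shrink to zero. Hou--You \cite{HY} removed the arithmetic condition for flows with two frequencies. \emph{Strong} almost reducibility, in which the width stays bounded below, was proved by Chavaudret \cite{Ch} for analytic and Gevrey flows. Leguil--You--Zhao--Zhou \cite{LYZZ} found an analytic version with estimates suited to spectral theory, and Li \cite{Li} extended it to Gevrey cocycles. More general Fourier weights have since been treated by Chatal--Chavaudret \cite{CC} and, for one frequency, by Wang--You \cite{WY}.

Our aim is a simpler proof of Li's theorem. Write $|x|_\T=\dist(x,\Z)$. For $0<\gamma<1$ and $\tau>d$, let $\mathrm{DC}_d(\gamma,\tau)$ be the set of $\alpha\in\R^d$ such that
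\[
|\langle k,\alpha\rangle|_\T\ge\gamma|k|^{-\tau}\qquad\text{for all }k\in\Z^d\setminus\{0\}.
\]
The Gevrey spaces $G^\nu_r$ and the remaining terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $0<\nu<1$, $r_0>0$ and $\alpha\in\mathrm{DC}_d(\gamma,\tau)$. There are $c_*,C>0$, depending only on $\gamma,\tau,\nu,r_0$, with the following property. If $A_0\in\SL$ and $f_0\in G^\nu_{r_0}(\T^d,\slr)$ satisfy
\[
|f_0|_{r_0}\le\epsilon_*:=c_*\|A_0\|^{-72},
\]
then $(\alpha,A_0e^{f_0})$ is strongly almost reducible with width $r$, for every $r\in(0,r_0)$. In fact, there are $B_j\in G^\nu_{r_0}(2\T^d,\SL)$, $A_j\in\SL$, $f_j\in G^\nu_{r_0}(\T^d,\slr)$ and numbers $M_j\to\infty$ such that, for all $j\ge1$ and $r\in(0,r_0)$,
\begin{gather*}
B_j(\theta+\alpha)^{-1}A_0e^{f_0(\theta)}B_j(\theta)=A_je^{f_j(\theta)},\\
\|A_j\|\le2\|A_0\|,\qquad |B_j|_{r_0}\le e^{CM_j^\nu},\qquad |f_j|_r\le e^{CM_j^\nu-(r_0-r)M_j^{2\nu}}.
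\end{gather*}
\end{theorem}

This contains \cite[Theorem~1.1]{Li}, where $\epsilon_*$ also depends on $r$. Here one sequence of conjugacies, of the full width $r_0$, serves for all $r<r_0$, and $|B_j|_{r_0}^p|f_j|_r\to0$ for every $p>0$.

The obstacle to strong almost reducibility is that a rotation of degree $n$ has norm about $e^{r|\pi n|^\nu}$, which may far exceed the inverse of the perturbation. For this reason \cite{Li} postpones the rotation. It first passes to $\mathrm{su}(1,1)$, builds a resonant normal form with a second elimination lemma, isolates the resonant mode, and gives up some width so that the other modes survive the rotation. In \cite{Ch,CC} the rotation is followed by a block of linear steps, with estimates carried back to the unrotated frame. In all these works, and in \cite{WY}, the width decreases along the iteration.

We make the rotation cheap instead. We replace $|k|^\nu$ in the Gevrey weight by
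\[
(M+|k|)^\nu-M^\nu .
\]
This gives an equivalent algebra norm. Because $\nu<1$, rotations of degree at most $M^{1-\nu}$ are uniformly bounded in it, and doubling $M$ makes a function without low modes small. A step of the iteration is therefore: rotate if there is a resonance, remove all low modes by one contraction, and double $M$. Only non-resonant constants are ever perturbed, and $M$ is the only parameter. The argument does not apply to the analytic case $\nu=1$.

The other ingredients are known, and we reprove them. The rotation comes from \cite{MP,El}, and the fact that it removes resonances up to an order much larger than its degree is central in \cite{Ch}. The contraction is the simplest case of the elimination lemma of \cite{HY,CCYZ}. Equivalent weights that are flattened near the origin were used for a different purpose, the inverse-closedness of matrix algebras, by Gr\"ochenig--Leinert \cite{GL}.

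\subsection{Estimates for reducible cocycles}
The spectral applications in \cite{Li} (decay of gaps, localization for the dual operator, interval spectrum) start from more precise information under a condition on the fibered rotation number. This information can also be read off from our iteration.

\begin{theorem}\label{thm:red}
In the setting of Theorem~\ref{thm:main}, fix $r\in(0,r_0)$ and let $\rho=\rho(\alpha,A_0e^{f_0})$. Suppose that $|f_0|_{r_0}\le\epsilon_0$, where $\epsilon_0>0$ is small enough in terms of $\gamma,\tau,\nu,r_0,r,\|A_0\|$. In each of the following cases some $B\in G^\nu_r(2\T^d,\SL)$ conjugates $(\alpha,A_0e^{f_0})$ to a constant $A\in\SL$, with the stated estimates.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $2\rho\equiv\langle k,\alpha\rangle \bmod\Z$ with $k\in\Z^d\setminus\{0\}$, then
\[
|B|_{r'}\le 32\gamma^{-1}\|A_0\|\,|k|^\tau e^{2r'|\pi k|^\nu}\qquad(0<r'\le r).
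\]
If in addition the cocycle is not uniformly hyperbolic, one can take
\[
A=\pm\begin{pmatrix}1&\varphi\\0&1\end{pmatrix},\qquad|\varphi|\le\epsilon_0^{3/5}e^{-r|2\pi k|^\nu}.
\]
\item If $|2\rho-\langle m,\alpha\rangle|_\T\ge\kappa(1+|m|)^{-\tau}$ for some $\kappa>0$ and all $m\in\Z^d$, then $A$ is elliptic, $|\deg B|\le6\kappa^{-1/\tau}$, and $|B|_r$ is bounded in terms of $\kappa,\gamma,\tau,\nu,r,\|A_0\|$.
\end{enumerate}
\end{theorem}

These are the conclusions of \cite[Theorem~4.1(ii),(iii)]{Li}. The smallness condition there is written as a power of $r_0-r$. We do not track the dependence on $r$ in Theorem~\ref{thm:red}, and we do not repeat the spectral arguments.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} introduces the shifted norms. Section~\ref{sec:res} contains the rotation and the contraction, and Section~\ref{sec:kam} combines them to prove Theorem~\ref{thm:main}. Section~\ref{sec:red} is needed only for Theorem~\ref{thm:red}.

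\section{Preliminaries}\label{sec:prelim}
Fix $\nu,r_0,\alpha$ as in Theorem~\ref{thm:main}. Matrices carry the Euclidean operator norm, so that $\|A^{-1}\|=\|A\|\ge1$ on $\SL$. The matrix norm of \cite{Li} lies between $\|\cdot\|$ and $2\|\cdot\|$, so this choice affects only constants. Let $R_\phi$ be the rotation of $\R^2$ by the angle $2\pi\phi$. For $n\in\Z^d$ put
\begin{equation}\label{eq:Q}
Q_n(\theta):=R_{\langle n,\theta\rangle/2}=e^{\pi\ii\langle n,\theta\rangle}E_++e^{-\pi\ii\langle n,\theta\rangle}E_-,
\end{equation}
where $E_\pm$ is the orthogonal projection of $\C^2$ onto the line through $(1,\mp\ii)$.

\subsection{Gevrey functions}
We index the Fourier modes of a function on $2\T^d=\R^d/2\Z^d$ by $k\in\frac12\Z^d$; for a function on $\T^d$ only $k\in\Z^d$ occur. With $|k|=\sum_i|k_i|$, set
\[
f(\theta)=\sum_k\widehat f(k)e^{2\pi\ii\langle k,\theta\rangle},\qquad
|f|_r:=\sum_k\|\widehat f(k)\|e^{r|2\pi k|^\nu}.
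\]
The space $G^\nu_r$ consists of the $f$ with $|f|_r<\infty$. Let $\beta=(2\pi)^\nu r_0$. For $M>0$ define the \emph{shifted norm}
\[
\|f\|_M:=\sum_k\|\widehat f(k)\|e^{w_M(|k|)},\qquad w_M(t):=\beta\big((M+t)^\nu-M^\nu\big),
\]
and put
\[
\delta(M):=e^{-\sigma M^\nu},\qquad \sigma:=2^{-\nu}\beta\,(2\cdot2^\nu-1-3^\nu).
\]
Since $t^\nu$ is strictly concave, $\sigma>0$. Thus $\delta(M)$ decays faster than any power of $M$.

\begin{lemma}\label{lem:norm}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item The norm $\|\cdot\|_M$ is submultiplicative and non-increasing in $M$, and
\[
\|f\|_M\le|f|_{r_0}\le e^{\beta M^\nu}\|f\|_M .
\]
\item If $|n|\le M^{1-\nu}$, then $\|Q_n\|_M\le2e^\beta$.
\item If $\widehat g(k)=0$ for $|k|\le M$, then $\|g\|_{2M}\le\delta(2M)\|g\|_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $w_M(0)=0$, and $w_M'(t)=\beta\nu(M+t)^{\nu-1}$ is positive and decreasing in both $t$ and $M$. So $w_M$ is increasing and subadditive in $t$, and non-increasing in $M$. Also $w_M(t)\le\beta t^\nu\le w_M(t)+\beta M^\nu$. This proves (a). Part (b) follows from \eqref{eq:Q} and $w_M(t)\le\beta tM^{\nu-1}$. For (c), the function $w_M-w_{2M}$ is increasing and equals $\sigma(2M)^\nu$ at $t=M$.
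\end{proof}

\subsection{Quasi-periodic cocycles and reducibility}
A continuous map $\mathcal A:\T^d\to\SL$ defines the \emph{cocycle} $(\alpha,\mathcal A):(\theta,y)\mapsto(\theta+\alpha,\mathcal A(\theta)y)$. A map $B:2\T^d\to\SL$ \emph{conjugates} $\mathcal A$ to $B(\cdot+\alpha)^{-1}\mathcal AB$. The cocycle is \emph{strongly almost reducible with width $r$} if a sequence of its conjugates by maps in $G^\nu_r(2\T^d,\SL)$ converges in $|\cdot|_r$ to a constant.

The rest of this subsection concerns Theorem~\ref{thm:red} only. Our conjugacies descend to maps $\T^d\to\mathrm{PSL}(2,\R)$. Such a map $B$ is homotopic to a unique $Q_n$, and $\deg B:=n$. If $\mathcal A$ is homotopic to a constant, the \emph{fibered rotation number} $\rho(\alpha,\mathcal A)\in\R/\Z$ is the mean number of turns per iterate made by a nonzero vector. We use three standard properties; see \cite{He,JM} and \cite[Section~2]{LYZZ}:
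\begin{align}
2\rho(\alpha,\mathcal A)&\equiv2\rho\big(\alpha,B(\cdot+\alpha)^{-1}\mathcal AB\big)+\langle\deg B,\alpha\rangle \mod\Z,\label{eq:rho1}\\
|2\rho(\alpha,\mathcal A)-2\phi|_\T&\le\sup_\theta\|\mathcal A(\theta)-R_\phi\|,\label{eq:rho2}\\
\sin^22\pi\rho(\alpha,A)&=\max\{0,\,1-\tfrac14(\tr A)^2\}\quad\text{for constant }A.\label{eq:rho3}
\end{align}

\section{The (non-)resonant constants}\label{sec:res}
For $A\in\SL$ and $k\in\Z^d\setminus\{0\}$ put
\[
\Delta(A):=1-\tfrac14(\tr A)^2,\qquad s_k:=\sin^2\pi\langle k,\alpha\rangle\ge4\gamma^2|k|^{-2\tau}.
\]
Given $N\ge1$ and $0<\eta\le1$, we call $A$ \emph{$(N,\eta)$-non-resonant} if
\[
s_k\ge\eta\quad\text{and}\quad|\Delta(A)-s_k|\ge\eta\qquad\text{for }0<|k|\le N.
\]
The first lemma is about constant matrices only.

\begin{lemma}\label{lem:rot}
Let $1\le N\le K$ and $\eta=\gamma^2K^{-2\tau}$. If $A\in\SL$ is not $(N,\eta)$-non-resonant, there are $n\in\Z^d$ and $P\in\SL$ with
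\[
0<|n|\le N,\qquad|\Delta(A)-s_n|<\eta,\qquad\|P\|^2\le\gamma^{-1}\|A\||n|^\tau,
\]
such that $PQ_n$ conjugates $A$ to a constant rotation $A'$ with $\Delta(A')<\eta$. This rotation is $(K,\eta)$-non-resonant.
\end{lemma}

\begin{proof}
We have $s_k\ge4\eta$ for $0<|k|\le K$. Hence the hypothesis gives $0<|n|\le N$ with $|\Delta(A)-s_n|<\eta$, and then $\Delta(A)\ge\frac14s_n\ge\gamma^2|n|^{-2\tau}$. So $A$ is elliptic: $A=PR_\xi P^{-1}$ with $P\in\SL$ and $\Delta(A)=\sin^22\pi\xi$. The bound on $P$ follows by taking norms in
\[
A-A^{-1}=2\sin(2\pi\xi)\,PR_{1/4}P^{-1}=2\sin(2\pi\xi)\,PP^{T}R_{1/4}.
\]
The map $PQ_n$ conjugates $A$ to $A'=R_{\xi-\langle n,\alpha\rangle/2}$. Since
\[
\Delta(A)-s_n=\sin\big(2\pi\xi-\pi\langle n,\alpha\rangle\big)\sin\big(2\pi\xi+\pi\langle n,\alpha\rangle\big),
\]
we get $\Delta(A')=\sin^2(2\pi\xi-\pi\langle n,\alpha\rangle)<\eta$, after replacing $n$ by $-n$ if necessary. Finally, $s_k-\Delta(A')\ge3\eta$ for $0<|k|\le K$.
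\end{proof}

The second lemma removes the low modes of a perturbation of a non-resonant constant.

\begin{lemma}\label{lem:elim}
Let $A$ be $(N,\eta)$-non-resonant and put $\Lambda=C_0\|A\|^4\eta^{-3/2}$, where $C_0\ge1$ is a suitable absolute constant. Let $f\in G^\nu_{r_0}(\T^d,\slr)$ satisfy $12\Lambda^2\|f\|_M\le1$. Then there are $u\in\slr$ and $Y,g\in G^\nu_{r_0}(\T^d,\slr)$ such that
\[
e^{-Y(\theta+\alpha)}Ae^{f(\theta)}e^{Y(\theta)}=Ae^ue^{g(\theta)},\qquad\widehat g(k)=0\ \text{ for }|k|\le N,
\]
and $\|Y\|_M+\|u\|+\|g\|_M\le2\Lambda\|f\|_M$.
\end{lemma}

\begin{proof}
For $0<|k|\le N$ let $z=e^{2\pi\ii\langle k,\alpha\rangle}$, and define $L_kV=zA^{-1}VA-V$ on the three-dimensional space $\mathrm{sl}(2,\C)$. If $\lambda^{\pm1}$ are the eigenvalues of $A$, then
\[
|\det L_k|=|(z-1)(z\lambda^2-1)(z\lambda^{-2}-1)|=8\sqrt{s_k}\,|\Delta(A)-s_k|\ge8\eta^{3/2}.
\]
As $\|L_k\|\le2\|A\|^2$, Cramer's rule gives $1+2\|L_k^{-1}\|\le\Lambda$ for a suitable $C_0$.

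To an unknown $U\in G^\nu_{r_0}(\T^d,\slr)$ we associate
\[
u=\widehat U(0),\qquad Y=\sum_{0<|k|\le N}L_k^{-1}\widehat U(k)\,e^{2\pi\ii\langle k,\cdot\rangle},\qquad g=\sum_{|k|>N}\widehat U(k)\,e^{2\pi\ii\langle k,\cdot\rangle},
\]
and $X=A^{-1}Y(\cdot+\alpha)A$. These are linear in $U$, and they are real because $L_{-k}\overline V=\overline{L_kV}$. By construction $X-Y$ is the part of $U$ with modes $0<|k|\le N$. Hence $X+u+g-Y=U$ and
\begin{equation}\label{eq:lin}
\|X\|_M+\|u\|_M+\|g\|_M+\|Y\|_M\le\Lambda\|U\|_M.
\end{equation}
The required identity is $e^f=e^Xe^ue^ge^{-Y}$. It holds if $U$ is a fixed point of
\[
F(U):=f-\Psi(X,u,g,-Y),\qquad\Psi(X_1,\dots,X_4):=\log(e^{X_1}\cdots e^{X_4})-\sum_iX_i .
\]
The map $F$ preserves $\slr$-valued functions, since the logarithm of an element of $\SL$ near the identity lies in $\slr$.

Expanding the exponentials and the logarithm shows that the noncommutative power series $\Psi$ is majorized by $\psi(x_1+\dots+x_4)$, where $\psi(x)=-\log(2-e^x)-x$. So on the convex set $\sum_i\|X_i\|_M\le t$, with $t\le\frac16$, the map $\Psi$ is Lipschitz for the sum norm, with constant
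\[
\psi'(t)=\frac{2(e^t-1)}{2-e^t}\le3t .
\]
Take $t=2\Lambda\|f\|_M$. By \eqref{eq:lin}, $F$ has Lipschitz constant at most $6\Lambda^2\|f\|_M\le\frac12$ on the ball $\|U\|_M\le2\|f\|_M$. Since $F(0)=f$, it maps this ball into itself and has a fixed point there. The estimate follows from \eqref{eq:lin}.
\end{proof}

\section{Quantitative almost reducibility}\label{sec:kam}
In this section $C$ denotes constants that depend only on $\gamma,\tau,\nu,r_0$.

\subsection{The inductive step}
\begin{proposition}\label{prop:step}
There is $c=c(\gamma,\tau,\nu,r_0)\in(0,\delta(3))$ with the following property. Suppose that $A\in\SL$, $f\in G^\nu_{r_0}(\T^d,\slr)$ and $M>0$ satisfy
\[
\|f\|_M\le\delta(M)\le c\|A\|^{-72}.
\]
Then there are $M_+\ge2M$ and $W\in G^\nu_{r_0}(2\T^d,\SL)$ conjugating $Ae^f$ to $A_+e^{f_+}$, where $A_+\in\SL$, $f_+\in G^\nu_{r_0}(\T^d,\slr)$, and
\begin{gather*}
\|f_+\|_{M_+}\le\delta(M_+),\qquad\widehat{f_+}(k)=0\ \text{ for }|k|\le M_+^2/4,\\
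\|A_+\|\le e^{1/M}\|A\|,\qquad\|W\|_{M_+}\le\delta(M)^{-1}.
\end{gather*}
\end{proposition}

\begin{proof}
Taking $c$ small makes $M$ as large as we need. Let
\[
\overline M=M^{2/(1-\nu)},\qquad\eta=\gamma^2\,\overline M^{\,-4\tau}.
\]
\begin{enumerate}[label=\textup{\Roman*.},leftmargin=2.2em]
\item (Non-resonant case.) If $A$ is $(M^2,\eta)$-non-resonant, put $Z=\mathrm{Id}$, $A'=A$ and $M'=M$.
\item (Resonant case.) Otherwise take $n,P,A'$ from Lemma~\ref{lem:rot} with $N=M^2$ and $K=\overline M^{\,2}$. Put $Z=PQ_n$ and $M'=\overline M$. Then $|n|\le M^2=(M')^{1-\nu}$, so Lemma~\ref{lem:norm}(b) bounds $\|Q_{\pm n}\|_{M'}$.
\end{enumerate}
In both cases $A'$ is $((M')^2,\eta)$-non-resonant, $\|A'\|\le\|A\|$, and
\begin{equation}\label{eq:Z}
\|Z^{\pm1}\|_{M'}\le C\|A\|^{1/2}M^\tau .
\end{equation}
The map $Z$ conjugates $Ae^f$ to $A'e^{f'}$, where $f'=Z^{-1}fZ$. This function is defined on $\T^d$, because $Z(\cdot+m)=\pm Z$ for $m\in\Z^d$.

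We apply Lemma~\ref{lem:elim} to $A'e^{f'}$, with $N=(M')^2$ and the norm $\|\cdot\|_{M'}$. Here $\Lambda\le C\|A\|^4M^C$ and $\|f\|_{M'}\le\|f\|_M\le\delta(M)$, so its hypothesis holds for large $M$:
\[
12\Lambda^2\|f'\|_{M'}\le CM^C\|A\|^9\delta(M)\le CM^C\delta(M)^{7/8}\le\delta(M)^{3/4}.
\]
We obtain $Y,u,g$ such that $g$ has no modes $|k|\le(M')^2$ and
\begin{equation}\label{eq:Yug}
\|Y\|_{M'}+\|u\|+\|g\|_{M'}\le\delta(M)^{3/4}\le1/M .
\end{equation}
Set $W=Ze^Y$, $A_+=A'e^u$, $f_+=g$ and $M_+=2M'$. Lemma~\ref{lem:norm}(c) gives $\|f_+\|_{M_+}\le\delta(M_+)$. The bounds on $A_+$ and $W$ follow from \eqref{eq:Z} and \eqref{eq:Yug}.
\end{proof}

\subsection{KAM scheme}\label{sec:scheme}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c_*=2^{-72}c$. Choose any $\epsilon_0>0$ with $|f_0|_{r_0}\le\epsilon_0\le\epsilon_*$, and define $M_0$ by $\delta(M_0)=\epsilon_0$. Then $M_0\ge3$ and $\|f_0\|_{M_0}\le\delta(M_0)$. Apply Proposition~\ref{prop:step} repeatedly, with $W_j$ leading from $(A_j,f_j,M_j)$ to $(A_{j+1},f_{j+1},M_{j+1})$. Its hypothesis persists, because $M_{j+1}\ge2M_j$ gives
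\[
\|A_j\|\le e^{2/M_0}\|A_0\|\le2\|A_0\|,\qquad\delta(M_j)\le\epsilon_*\le c\|A_j\|^{-72}.
\]
For $j\ge1$ the map $B_j=W_0\cdots W_{j-1}$ conjugates $A_0e^{f_0}$ to $A_je^{f_j}$. By Lemma~\ref{lem:norm}(a),
\[
|B_j|_{r_0}\le e^{\beta M_j^\nu}\prod_{i<j}e^{\sigma M_i^\nu}\le e^{CM_j^\nu}.
\]
Every mode $k$ of $f_j$ has $|2\pi k|\ge M_j^2$. Therefore, for all $r\in(0,r_0)$,
\begin{equation}\label{eq:fj}
|f_j|_r\le e^{-(r_0-r)M_j^{2\nu}}|f_j|_{r_0}\le e^{\beta M_j^\nu-(r_0-r)M_j^{2\nu}}\delta(M_j)\longrightarrow0 .
\end{equation}
The bounded sequence $A_j$ has a convergent subsequence, and along it $A_je^{f_j}$ converges to a constant in each norm $|\cdot|_r$ with $r<r_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:red}}\label{sec:red}
Run the scheme of Section~\ref{sec:scheme} with the given $\epsilon_0$. Constants may now depend also on $r$ and $\|A_0\|$, and we use freely that $M_0$ is large. Put $\tilde r=(r+r_0)/2$ and $\delta_j=\delta(M_j)$. Then $\sum_{i\ge j}\delta_i^{3/4}\le2\delta_j^{3/4}$, and by \eqref{eq:fj} we have $|f_j|_{\tilde r}\le\delta_j$ for all $j\ge0$.

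The objects in the proof of Proposition~\ref{prop:step} receive the index $j$ of the step, with $P_j=\mathrm{Id}$ and $n_j=0$ at a non-resonant step. Thus
\begin{equation}\label{eq:W}
A_{j+1}=A_j'e^{u_j},\qquad W_j=P_j\exp\big(Q_{n_j}Y_jQ_{n_j}^{-1}\big)Q_{n_j},\qquad k_j:=\deg B_{j+1}=n_0+\dots+n_j.
\end{equation}
For sharp bounds we estimate $Y_j$ and $u_j$ in the unrotated frame, as is done for the linearized equation in \cite{Ch,CC}.

\begin{claim}\label{cl:frame}
For every $j$, $\ |Q_{n_j}Y_jQ_{n_j}^{-1}|_{\tilde r}+|Q_{n_j}u_jQ_{n_j}^{-1}|_{\tilde r}\le\delta_j^{3/4}$.
\end{claim}

\begin{proof}
Drop the index $j$. The norm $|U|_*:=|Q_nUQ_n^{-1}|_{\tilde r}$ on $G^\nu_{\tilde r}$ is complete and submultiplicative, and $|f'|_*=|P^{-1}fP|_{\tilde r}\le CM^{2\tau}\delta$. We check that \eqref{eq:lin} holds in this norm with $4\Lambda$ in place of $\Lambda$. This is clear if $n=0$. Otherwise $A'$ is a rotation, and we split $U$ into the four blocks $E_aUE_b$, $a,b\in\{+,-\}$, each of norm at most $|U|_*$. On each block, conjugation by $Q_n$ translates the Fourier modes, and $L_k$ acts as multiplication by one of its eigenvalues. So \eqref{eq:lin} holds block by block, and we add the four inequalities.

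The contraction argument of Lemma~\ref{lem:elim} now applies in $|\cdot|_*$. It gives the same fixed point, namely the uniform limit of the iterates of $0$ under $F$. Hence $|Y|_*+|u|_*\le8\Lambda|f'|_*\le\delta^{3/4}$.
\end{proof}

\begin{claim}\label{cl:finite}
At a resonant step $l$ we have $|k_l|=(1+o(1))|n_l|$ as $\epsilon_0\to0$, uniformly in $l$. If there are finitely many resonant steps, then $B=\lim B_j$ exists in $G^\nu_{\tilde r}$ and conjugates $A_0e^{f_0}$ to $A=\lim A_j$. If $l$ is the last of them, then $\deg B=k_l$ and
\begin{equation}\label{eq:B}
|B|_{r'}\le32\gamma^{-1}\|A_0\|\,|k_l|^\tau e^{2r'|\pi k_l|^\nu}\qquad(0<r'\le\tilde r).
\end{equation}
If there are none, then $\deg B=0$ and $|B|_{\tilde r}\le2$.
\end{claim}

\begin{proof}
Let $i<j$ be consecutive resonant steps. Then $A_j=A_i'e^{u_i}\cdots e^{u_{j-1}}$, so Lemma~\ref{lem:rot} and \eqref{eq:Yug} give
\[
s_{n_j}<\Delta(A_j)+\eta_j\le\Delta(A_i')+C\delta_i^{3/4}+\eta_j<3\eta_i .
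\]
As $s_m\ge4\eta_i$ for $0<|m|\le\overline M_i^{\,2}$, we get $|n_j|>\overline M_i^{\,2}\ge M_0^\nu|n_i|^2$. This proves the first assertion, and also $\sum_{i\le l}|n_i|^\nu\le2|k_l|^\nu$. Moreover the numbers $b_i=(8\gamma^{-1}\|A_0\||n_i|^\tau)^{1/2}$ satisfy $b_j\ge b_i^2$, so their product over the resonant steps $i\le l$ is at most $b_l^2$.

By \eqref{eq:W} and Claim~\ref{cl:frame}, at a resonant step
\[
|W_i|_{r'}\le b_i\exp\big(r'|\pi n_i|^\nu+\delta_i^{3/4}\big).
\]
At any other step $W_i=e^{Y_i}$ and $A_{i+1}=A_ie^{u_i}$, with $|Y_i|_{\tilde r}+\|u_i\|\le\delta_i^{3/4}$. The remaining assertions follow by taking products.
\end{proof}

At a resonant step $l$, the cocycle $A_{l+1}e^{f_{l+1}}$ is uniformly within $2\delta_l^{3/4}$ of the rotation $A_l'=R_\phi$, and $2|2\phi|_\T\le|\sin2\pi\phi|<\sqrt{\eta_l}$. By \eqref{eq:rho1}, \eqref{eq:rho2} and Claim~\ref{cl:finite},
\begin{equation}\label{eq:close}
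|2\rho-\langle k_l,\alpha\rangle|_\T\le\sqrt{\eta_l}\le M_l^{-4\tau},\qquad|k_l|\le2M_l^2 .
\end{equation}

\begin{proof}[Proof of \textup{(i)}]
Suppose that there are infinitely many resonant steps $l$. Along them $|k_l|\to\infty$, so eventually $k_l\ne k$. Then \eqref{eq:close} gives $\gamma(|k|+2M_l^2)^{-\tau}\le M_l^{-4\tau}$, which is false for large $l$. So Claim~\ref{cl:finite} provides $B$ and $A$.

Let $m=k-\deg B$, so that $2\rho(\alpha,A)\equiv\langle m,\alpha\rangle$. If $m\neq0$, then $\Delta(A)=s_m$ by \eqref{eq:rho3}. For all large $j$ we would have $|m|\le M_j^2$ and $|\Delta(A_j)-s_m|\le C\delta_j^{3/4}<\eta_j$, and step $j$ would be resonant. Hence $m=0$ and $|\tr A|\ge2$. Since $\deg B=k\ne0$, there is a last resonant step $l$, and $k_l=k$. The bound on $B$ is \eqref{eq:B}.

If the cocycle is not uniformly hyperbolic, then $|\tr A|=2$. Let $S$ be the symmetric part of $u_l$. Then $Q_{n_l}u_lQ_{n_l}^{-1}=(u_l-S)+Q_{2n_l}S$, and the last term has only the modes $\pm n_l$. By Claim~\ref{cl:frame},
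\[
\|S\|\le\delta_l^{3/4}e^{-\tilde r|2\pi n_l|^\nu}.
\]
The same bound holds for $\delta_{l+1}^{3/4}$, because $M_{l+1}=2\overline M_l\ge M_0^\nu M_l^2$ and $|n_l|\le M_l^2$. Now $A=A_l'e^{u_l}e^{u_{l+1}}\cdots$, and $A_l'e^{u_l-S}$ is a rotation. Using $|k|=(1+o(1))|n_l|$, we obtain
\[
\dist\big(A,\mathrm{SO}(2)\big)\le C\big(\|S\|+\delta_{l+1}^{3/4}\big)\le C\epsilon_0^{3/4}e^{-\tilde r|2\pi n_l|^\nu}\le\tfrac12\epsilon_0^{3/5}e^{-r|2\pi k|^\nu}.
\]
Multiplying $B$ on the right by a suitable constant rotation brings $A$ to the form $\pm\left(\begin{smallmatrix}1&\varphi\\0&1\end{smallmatrix}\right)$. This changes neither the distance above nor the norms of $B$. The off-diagonal entries of a rotation sum to zero, so $|\varphi|\le2\dist(A,\mathrm{SO}(2))$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
At a resonant step $l$, \eqref{eq:close} gives $\kappa(3M_l^2)^{-\tau}\le M_l^{-4\tau}$, that is, $M_l^2\le3\kappa^{-1/\tau}$. So there are finitely many such steps, and $|k_l|\le6\kappa^{-1/\tau}$ at each of them. Claim~\ref{cl:finite} gives $B$, $A$ and the bounds. Finally $2\rho(\alpha,A)\not\equiv0$ by \eqref{eq:rho1}, so $A$ is elliptic by \eqref{eq:rho3}.
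\end{proof}

\end{document}
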